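\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathcal{D}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Equilibration in the two-body random interaction model:\\
Equivalence of diagonal and thermodynamic entropies at strong coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mailoud, Borgonovi and Izrailev proposed that, after an interaction quench, the diagonal entropy of the initial state equals the thermodynamic entropy given by the saturated number of principal components, up to a logarithmic correction. Their argument was phenomenological and assumed chaotic eigenstates. In this paper we prove the equivalence of the two entropies for a strong random two-body interaction, with no assumption on the eigenstates. Consider fermions on $M$ levels of unit mean spacing, at fixed filling and any fixed interaction strength $v$. Both entropies of a typical initial state then equal the logarithm of the Hilbert space dimension up to a power of $\ln M$. The error remains sub-extensive whenever $v\gg M^{-1/2}$. For bosons the equivalence is proved to leading order in the dilute limit. Earlier delocalization theorems of comparable strength require invariance under single-particle rotations, which the unperturbed Hamiltonian destroys. We replace this invariance by a Nash inequality for a random rotation generated by the interaction itself.
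\end{abstract}

\section{Introduction}

An isolated system of interacting particles is expected to thermalize when its eigenstates spread over a very large number of unperturbed many-body states \cite{BISZ}. The standard setting for this scenario is the two-body random interaction (TBRI) model \cite{FW,BF,Kota}. There a mean field $H_0$, with $N$ particles on $M$ levels, is perturbed by an interaction $V$ with Gaussian two-body matrix elements. After a quench, the number $N_{pc}$ of principal components of the wave function grows quickly and then saturates \cite{FI,BIS}.

The equilibrium state can be assigned two entropies. The diagonal entropy $S_{diag}$ \cite{P,SPR} counts the exact eigenstates present in the initial state. The thermodynamic entropy $S_{th}=\ln\overline{N_{pc}^\infty}$ counts the unperturbed states occupied after relaxation. Mailoud, Borgonovi and Izrailev \cite{MBI} proposed the relation
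\begin{equation}
S_{th}=S_{diag}+\ln(\Delta_H/\Delta_{H_0}),
\label{mbi}
\end{equation}
where $\Delta_H$ and $\Delta_{H_0}$ are the perturbed and unperturbed spectral widths. They supported it by a Gaussian ansatz for the strength functions and by numerical data for bosons, and suggested that it is generic. Like other estimates of participation ratios in such models \cite{KS,MMTA}, the derivation is not rigorous. The difficulty is that only about $M^4$ random numbers determine a matrix of exponentially large dimension $\D$.

Rigorous results on such eigenstates are recent and concern the Sachdev--Ye--Kitaev (SYK) model. Harrow and Huang \cite{HH} treated a nearly integrable version. Benigni and Cipolloni \cite{BC} proved a local law, which bounds eigenvector components by an inverse power of $\ln\D$. They also noted that rotation invariance gives complete delocalization in the occupation basis. He \cite{He} proved complete delocalization in every deterministic direction. Related moment bounds are known for random free-fermion circuits \cite{ODMZ,MK}. The SYK bounds that reach the scale of $\D$ use the exact invariance of the ensemble under single-particle rotations. In the quench problem $H_0$ breaks this invariance and singles out the very basis in which delocalization is needed. It cannot be removed by perturbation theory, because the many-body level spacing is exponentially small.

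In this paper we treat the model with its mean field. For fermions at fixed filling, with unit mean level spacing and any fixed size $v$ of the two-body matrix elements, we prove
\begin{equation}
S_{th}=\ln\D-O(\ln^{11}M),\qquad S_{diag}=\ln\D-O(\ln^{11}M)
\label{headline}
\end{equation}
on average over disorder and initial states. Since $\ln\D\propto M$, this establishes Eq.~(\ref{mbi}) with a relative error $O(M^{-1}\ln^{11}M)$. The relative error still vanishes when the width of the strength function exceeds the unperturbed spectral width by an arbitrarily slowly growing factor. We also give bounds for arbitrary single-particle spectra, for dilute bosons and for individual initial states. To our knowledge, these are the first proofs of the entropy relation, and of delocalization over $\D^{1-o(1)}$ basis states, in the TBRI model with a mean field.

Several tools are borrowed. The one-body component of a two-body interaction is a standard notion \cite{Kota}. The eigenvector flow is taken from Bourgade and Yau \cite{BY}; see Refs.~\cite{Ben,MY} for fermionic observables and energy methods for this flow. The passage from a heat kernel bound to a decay estimate follows Nash and Coulhon \cite{Nash,Cou}. The induction in Sec.~\ref{sec:four} is a number-conserving counterpart of the one in Ref.~\cite{He}. The new step is a Nash inequality that holds uniformly over all orthonormal many-body bases, and can therefore be applied to the unknown eigenbasis.

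\section{Quench dynamics}

We consider $N\ge2$ fermions or bosons on $M\ge3$ levels $\epsilon_1\le\dots\le\epsilon_M$, with
\begin{equation}
H=H_0+V,\qquad H_0=\sum_s\epsilon_s a_s^\dagger a_s,\qquad
V=\sum_{p,p'}W_{pp'}\,\psi_p^\dagger\psi_{p'} .
\label{ham}
\end{equation}
The operators $\psi_p^\dagger$ create the normalized pair states. They are $a_s^\dagger a_{s'}^\dagger$ with $s<s'$ and, for bosons, also $(a_s^\dagger)^2/\sqrt2$. The real symmetric matrix $W$ has the density $\propto\exp(-\tr W^2/4v^2)$, with $v>0$. The average over disorder is denoted by $\E$. The $N$-particle space $\mathcal H$ is taken to be real, and its dimension is $\D=\binom MN$ for fermions and $\D=\binom{M+N-1}N$ for bosons.

Let $\ket k$ be the occupation-number states and $\ket\alpha=\sum_kC_k^\alpha\ket k$ the eigenstates of $H$, with energies $E^\alpha$. For an initial state $\ket{k_0}$, the two entropies compared in Ref.~\cite{MBI} are
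\begin{equation}
S_{diag}=-\sum_\alpha|C_{k_0}^\alpha|^2\ln|C_{k_0}^\alpha|^2,\qquad
S_{th}=\ln\overline{N_{pc}^\infty},
\end{equation}
where
\begin{equation}
\big[\,\overline{N_{pc}^\infty}\,\big]^{-1}
=\lim_{T\to\infty}\frac1T\int_0^Tdt\sum_k|\langle k|e^{-iHt}|k_0\rangle|^4 .
\label{npc}
\end{equation}

To perform the time average, we first show that, with probability one, $E^\alpha+E^\beta=E^{\alpha'}+E^{\beta'}$ only if the two unordered pairs coincide. The product of the squared differences of these sums, over all distinct pairs, is a polynomial in $W$. It is enough to find one $W$ where it does not vanish.

At fixed $N$ we have $(N-1)n_s=n_s(n_s-1)+\sum_{s'\ne s}n_sn_{s'}$. A diagonal $W$ can therefore turn $H$ into any quadratic polynomial of the occupation vector $n$. For generic coefficients, a resonance requires $n^1+n^2=n^3+n^4$ and the same equality for the tensors $n^i\otimes n^i$. These imply $(n^1-n^2)^{\otimes2}=(n^3-n^4)^{\otimes2}$. Hence $n^1-n^2=\pm(n^3-n^4)$, and the pairs coincide.

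With $P_k^d=\sum_\alpha|C_{k_0}^\alpha|^2|C_k^\alpha|^2$, Eq.~(\ref{npc}) now gives
\begin{equation}
\big[\,\overline{N_{pc}^\infty}\,\big]^{-1}
=2\sum_k(P_k^d)^2-\sum_{k,\alpha}|C_{k_0}^\alpha|^4|C_k^\alpha|^4\le2I_{k_0},
\qquad I_{k_0}=\sum_\alpha|C_{k_0}^\alpha|^4 .
\end{equation}
Here we used $(P_k^d)^2\le\sum_\alpha|C_k^\alpha|^2|C_{k_0}^\alpha|^4$, which is Jensen's inequality. The same inequality gives $S_{diag}\ge-\ln I_{k_0}$. Neither entropy exceeds $\ln\D$, so that
\begin{equation}
|S_{th}-S_{diag}|\le\delta_{k_0}\le\ln(2\D I_{k_0}),\qquad
\delta_{k_0}\equiv\ln\D-\min(S_{th},S_{diag}).
\label{deficit}
\end{equation}
The uniform average over any set $\Sigma$ of initial states obeys, by concavity of the logarithm,
\begin{equation}
\langle\delta_{k_0}\rangle_\Sigma\le\ln(2Y)+\ln\frac{\D}{|\Sigma|},\qquad
Y\equiv\sum_{k,\alpha}|C_k^\alpha|^4\in[1,\D].
\label{Y}
\end{equation}
Moreover, by Markov's inequality, $\delta_{k_0}$ exceeds $\ln(2Y)+x$ for at most a fraction $e^{-x}$ of all initial states. The problem is thus reduced to an upper bound on $Y$. Physical time will not appear again, and below $t$ is an auxiliary parameter.

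\section{Random-rotation approach}

For a real symmetric $M\times M$ matrix $x$ we write $H[x]=\sum x_{ss'}a_s^\dagger a_{s'}$, so that $H_0=H[h_0]$ with $h_0=\mathrm{diag}(\epsilon_s)$. For $K\in O(M)$, the corresponding many-body rotation is $\hat K$.

To each orthonormal basis $\mathcal B$ of $\mathcal H$ we attach the tensor
\begin{equation}
R_{\mathcal B}=\sum_{\alpha\in\mathcal B}\ket\alpha^{\otimes4},\qquad
\langle R_{\mathcal B},R_{\mathcal B'}\rangle
=\sum_{\alpha\in\mathcal B,\,\beta\in\mathcal B'}\langle\alpha|\beta\rangle^4\in[1,\D].
\label{R}
\end{equation}
Thus $Y$ is the scalar product of the tensors of the unperturbed and exact bases. Let $\mathcal R$ be the convex hull of all $R_{\mathcal B}$. This compact set is invariant under $\pi(K)=\hat K^{\otimes4}$, and the scalar product of any two of its elements lies in $[1,\D]$.

\subsection{One-body part of the interaction}
\label{sec:flow}

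Let $x^{(2)}$ be the matrix of $H[x]$ for two particles. The choice $W=x^{(2)}$ gives $V=(N-1)H[x]$. For traceless $x$, diagonalization shows that $\tr(x^{(2)})^2=(M\mp2)\tr x^2$, with the upper sign for fermions. This leads to the coupling parameter
\begin{equation}
\xi=\frac{v^2(N-1)^2}{M\mp2}.
\label{xi}
\end{equation}

Divide the levels into \emph{groups} of consecutive ones. Project $W$ orthogonally onto the matrices $x^{(2)}$ with $x$ traceless and block diagonal in the groups. The projection and the remainder are independent Gaussian matrices. The remainder defines an interaction $V_\perp$ whose law is invariant under rotations inside the groups. The projection gives $H[g]$, where $g=(N-1)x$ has the density $\propto\exp(-\tr g^2/4\xi)$.

Adding an independent Gaussian multiple of the identity to $g$ removes the trace constraint and changes no eigenstate. We may therefore take
\begin{equation}
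H=H[h(\xi)]+V_\perp,\qquad h(t)=h_0+g(t).
\end{equation}
The blocks of $g(t)$ are independent symmetric Brownian motions, with variance $t$ off the diagonal and $2t$ on it. They are independent of $V_\perp$.

At $t_0=\xi/3$ each block of $h$ has a simple spectrum with probability one. From this time on we apply Theorem~2.3 of Ref.~\cite{BY} to each block. It states that the ordered eigenvalues $\lambda_i(t)$ of a block never collide, and that one can realize $h(t)=U(t)\Lambda(t)U(t)^T$, $\Lambda=\mathrm{diag}(\lambda_i)$, so that the columns of $U$ obey
\begin{equation}
du_i={\sum_{j\ne i}}'\frac{d\beta_{ij}}{\lambda_i-\lambda_j}\,u_j
-\frac12{\sum_{j\ne i}}'\frac{dt}{(\lambda_i-\lambda_j)^2}\,u_i .
\label{sde}
\end{equation}
The prime restricts $i,j$ to one group. The $\beta_{ij}=\beta_{ji}$ are independent standard Brownian motions, independent of the eigenvalue paths.

Given these paths, Eq.~(\ref{sde}) describes a process with independent increments $U(t)^{-1}U(t')$. Let $\Phi(t,t')$ be the conditional mean of $\pi(U(t)^{-1}U(t'))$. It\^o's formula gives
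\begin{equation}
\partial_{t'}\Phi=\Phi\,\mathcal L_{t'},\qquad
\partial_t\Phi=-\mathcal L_t\Phi,\qquad
\mathcal L_t=\frac12{\sum_{i<j}}'\frac{X_{ij}^2}{(\lambda_i(t)-\lambda_j(t))^2}.
\label{gen}
\end{equation}
Here $X_{ij}$ is the antisymmetric generator of rotations in the plane $(i,j)$, in the representation $\pi$. Every term of $\mathcal L_t$ is symmetric and non-positive.

By the invariance of $V_\perp$, the Hamiltonian has the same law as
\[
\hat U(\xi)\,\big(H[\Lambda(\xi)]+V_\perp\big)\,\hat U(\xi)^T .
\]
Let $R_1$ be the tensor of the eigenbasis of the middle factor, and $R_0$ that of the unperturbed basis. Then $Y=\langle R_0,\pi(U(\xi))R_1\rangle$. Denote by $\E'$ the average with $U(t_0)$, the eigenvalue paths and $V_\perp$ held fixed. This also fixes $R_1$. Splitting the evolution at $t_1=2\xi/3$, we obtain
\begin{equation}
\E'Y=\langle R_+(t_1),R_-(t_1)\rangle\le\|R_+(t_1)\|\,\|R_-(t_1)\|,
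\label{split}
\end{equation}
where $R_+(t)=\Phi(t_0,t)^T\pi(U(t_0))^TR_0$ and $R_-(t)=\Phi(t,\xi)R_1$. Both tensors belong to $\mathcal R$, and
\begin{equation}
\frac{dR_\pm}{dt}=\pm\mathcal L_tR_\pm .
\label{ode}
\end{equation}
All that we shall use about the interacting eigenstates is that $R_1\in\mathcal R$.

\subsection{Fourth moment of a random rotation}
\label{sec:four}

In this subsection $\E$ and $\|f\|_q$ refer to the Haar measure. Norms and scalar products of matrices are Hilbert--Schmidt ones.

\emph{For any real number-conserving operator $A$ on the Fock space of $b$ fermionic levels, the function $f(K)=\tr(A^T\hat K)$ on $O(b)$ satisfies}
\begin{equation}
\|f\|_4\le(b+1)^3\|f\|_2 .
\label{l4}
\end{equation}

Let $A_n$ be the $n$-particle block of $A$. The $n$-particle representations of $O(b)$ are absolutely irreducible and mutually inequivalent. Schur orthogonality gives $\|f\|_2^2=\sum_nx_n$ with $x_n=\|A_n\|^2/\binom bn$. It suffices to prove
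\begin{equation}
\|f\|_4^2\le\sum_{n=0}^b\omega_{b,n}x_n,\qquad \omega_{b,n}=[(n+1)(b-n+1)]^3 .
\label{ind}
\end{equation}
We use induction on $b$, the case $b=0$ being trivial.

Write $K=O_u(1\oplus K')$. Here $u$ is uniform on the unit sphere, $O_u$ is orthogonal with first column $u$, and $K'$ is an independent Haar element of $O(b-1)$. Let $\iota$ embed the Fock space of the last $b-1$ levels, with the first level empty. Put $P_n=A_n\iota$, $Q_n=A_na_1^\dagger\iota$ and $a(u)=\sum_su_sa_s$. Then $x_n=y_n+z_n$, with $y_n=\|P_n\|^2/\binom bn$, $z_n=\|Q_n\|^2/\binom bn$ and $y_b=z_0=0$. Since
\[
\hat K=\hat O_u\big(\iota\hat K'\iota^T+a_1^\dagger\iota\hat K'\iota^Ta_1\big),
\]
we have $f=\tr(A'^T\hat K')$ with $A'_n=\iota^T\hat O_u^T[P_n+a(u)Q_{n+1}]$. Using $\hat O_u\iota\iota^T\hat O_u^T=a(u)a^\dagger(u)$, we find
\begin{equation}
x'_n\equiv\frac{\|A'_n\|^2}{\binom{b-1}n}
=\frac{\|a^\dagger(u)P_n\|^2+\|a(u)Q_{n+1}\|^2+2\langle P_n,a(u)Q_{n+1}\rangle}{\binom{b-1}n}.
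\label{xprime}
\end{equation}

Set $m=b-n$ and $m'=n+1$. By the Pauli principle, $\|a(u)Q_{n+1}\|^2=\|Q_{n+1}\|^2\,u^T\varrho u$ with $0\le\varrho\le1$ and $\tr\varrho=m'$. On the sphere,
\[
\E\,u^T\varrho u=\frac{m'}b,\qquad
\E(u^T\varrho u)^2=\frac{m'^2+2\tr\varrho^2}{b(b+2)}\le\frac{(m'+1)^2}{b^2}.
\]
The second term of Eq.~(\ref{xprime}) therefore has $L^2$ norm at most $z_{n+1}(1+1/m')$. The same argument for holes bounds the first term by $y_n(1+1/m)$.

The scalar product in the third term is linear in $u$ and at most $\|P_n\|\|Q_{n+1}\|$ in modulus. Its mean square is thus at most $\|P_n\|^2\|Q_{n+1}\|^2/b$, and that of the whole third term is at most $4y_nz_{n+1}b/(mm')$. This term is odd in $u$, whereas the other two are even. Since $b<m+m'$,
\begin{align*}
\E\,x_n'^2&\le\Big[y_n\Big(1+\frac1m\Big)+z_{n+1}\Big(1+\frac1{m'}\Big)\Big]^2
+4y_nz_{n+1}\Big(\frac1m+\frac1{m'}\Big)\\
&\le\Big[y_n\Big(1+\frac3m\Big)+z_{n+1}\Big(1+\frac3{m'}\Big)\Big]^2 .
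\end{align*}
The induction hypothesis and the triangle inequality give $\|f\|_4^2\le\sum_n\omega_{b-1,n}\|x'_n\|_2$. Finally, $\omega_{b-1,n}(1+3/m)\le\omega_{b,n}$ and $\omega_{b-1,n}(1+3/m')\le\omega_{b,n+1}$. This proves Eq.~(\ref{ind}).

For bosons the irreducible spaces are those of harmonic polynomials. A linear combination $f$ of matrix elements in degree $\nu$ obeys the weaker bound
\begin{equation}
\|f\|_4\le11^\nu\|f\|_2 .
\label{l4b}
\end{equation}
This is trivial for $\nu=0$. For $1\le\nu\le b-2$ we use the Bakry--\'Emery theorem \cite{BGL}. The group $SO(b)$ has Ricci curvature $(b-2)/2$, so its heat semigroup contracts $L^2$ into $L^4$ at time $\ln3/(b-2)$. On each component of $O(b)$, $f$ is an eigenfunction of minus the Laplacian with eigenvalue $\nu(\nu+b-2)\le2\nu(b-2)$. This gives the constant $9^\nu$ on each component and $2^{1/4}9^\nu$ on $O(b)$. For $\nu\ge b-1$ the representation has dimension $d\le4^\nu$. Then $\|f\|_\infty\le d\|f\|_2$ gives $\|f\|_4\le2^\nu\|f\|_2$.

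The constants in such inequalities multiply on a product of groups. Indeed, let them be $\kappa_1$ and $\kappa_2$ for the two variables of $f$. By Minkowski's inequality,
\begin{equation}
\|f\|_4^2\le\kappa_1^2\big[\E_2(\E_1f^2)^2\big]^{1/2}
\le\kappa_1^2\,\E_1(\E_2f^4)^{1/2}\le\kappa_1^2\kappa_2^2\|f\|_2^2 .
\label{tensor}
\end{equation}

\subsection{Nash inequality for many-body bases}

Divide the indices $1,\dots,M$ into $L$ \emph{cells} of sizes $b_l\le2B$, where $B\ge2$. Define
\[
\Omega=\prod_l(b_l+1),\qquad
\mathcal Q_l=-\sum_{i<j\ \mathrm{in\ cell}\ l}X_{ij}^2,\qquad
\mathcal A=\sum_l\frac{\mathcal Q_l}{b_l},\qquad \tau=2\ln(8B^2).
\]
From now on, $\chi=0$ for fermions and $\chi=13$ for bosons.

\emph{Every $R\in\mathcal R$ satisfies}
\begin{equation}
\frac{\langle R,\mathcal AR\rangle}{\|R\|^2}\ge\frac1\tau\big(\ln\|R\|^2-18\ln\Omega-\chi N\big).
\label{nash}
\end{equation}

We first average over $G=\prod_lO(b_l)$. Decompose $\mathcal H$ into $J$ orthogonal, absolutely irreducible subspaces of dimensions $d_j$. By Eqs.~(\ref{l4}), (\ref{l4b}) and (\ref{tensor}), the matrix elements in each of them obey $\|f\|_4\le\kappa\|f\|_2$. For fermions the subspaces are labelled by the cell occupations, so that $J\le\Omega$ and $\kappa=\Omega^3$. For bosons they are labelled by the occupations and the harmonic degrees, so that $J\le\binom{N+2L-1}N\le2^N\Omega^2$ and $\kappa=11^N$.

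For $\alpha,\beta$ in an orthonormal basis, write $\langle\alpha|\hat K|\beta\rangle=\sum_jf_j(K)$. If $\alpha_j,\beta_j$ are the projections on the $j$-th subspace, then $\|f_j\|_2^2=\|\alpha_j\|^2\|\beta_j\|^2/d_j$. Also $\sum_\alpha\|\alpha_j\|^4\le\sum_\alpha\|\alpha_j\|^2=d_j$. Hence
\begin{equation}
\int_G\langle R_{\mathcal B},\pi(K)R_{\mathcal B}\rangle\,dK
\le J^3\kappa^4\sum_j\sum_{\alpha,\beta}\frac{\|\alpha_j\|^4\|\beta_j\|^4}{d_j^2}
\le(J\kappa)^4\le\Omega^{16}e^{\chi N},
\label{floor}
\end{equation}
where we used $22^4<e^{13}$. The left side is the squared norm of the $G$-invariant part of $R_{\mathcal B}$. By convexity the bound holds on all of $\mathcal R$.

Next we bound the heat kernel of $SO(b)$. In the representation with highest weight $\mu_1\ge\dots\ge|\mu_{\lfloor b/2\rfloor}|$, the Casimir operator $-\sum_{i<j}X_{ij}^2$ equals
\[
q_\mu=\sum_i\mu_i(\mu_i+b-2i)\ge\sum_i|\mu_i|(b+1-2i)\ge\frac b2|\mu|,\qquad|\mu|=\sum_i|\mu_i| .
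\]
The last step is Chebyshev's inequality for two non-increasing sequences. All representations with $|\mu|=n$ occur in $(\mathbb C^b)^{\otimes n}$, so their dimensions $d_\mu$ add up to at most $b^n$. By its character expansion, the heat kernel at time $\tau/b$ is therefore at most
\[
\sum_\mu d_\mu^2e^{-\tau q_\mu/b}\le\sum_{n\ge0}\big(b^2e^{-\tau/2}\big)^n\le2 .
\]

The operator $e^{-\tau\mathcal A}$ is the integral of $\pi(K)$ against the product of these kernels. The function $\langle R,\pi(K)R\rangle$ is positive, and $\prod_lSO(b_l)$ has index $2^L$ in $G$. Equation~(\ref{floor}) and $2^L\le\Omega$ give
\[
\langle R,e^{-\tau\mathcal A}R\rangle\le4^L\Omega^{16}e^{\chi N}\le\Omega^{18}e^{\chi N}.
\]
By Jensen's inequality the left side is at least $\|R\|^2\exp(-\tau\langle R,\mathcal AR\rangle/\|R\|^2)$. This proves Eq.~(\ref{nash}).

\section{Equivalence of thermodynamic and diagonal entropies}

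We can now state the main result. Take any single-particle energies and any $v>0$. Divide the levels into groups of consecutive ones, with sizes $B_m$ between $B$ and $2B$, where $B\ge2$. Call a group \emph{narrow} if its energies lie in an interval of length $c_0\sqrt{\xi B}/\ln^4B$, where $c_0=20000^{-2}$. Let $M_w$ be the number of levels in the remaining groups.

\emph{There is an absolute constant $c_1$ such that}
\begin{equation}
\E\ln Y\le c_1\Big(\frac MB\ln^3B+M_w\Big)+\chi N .
\label{main}
\end{equation}

Through Eqs.~(\ref{deficit}) and (\ref{Y}), this bounds the difference of the two entropies and their distance from $\ln\D$. We prove it first, and then apply it to the usual normalization of the TBRI model.

\subsection{Arbitrary single-particle spectrum}

Since $\ln\D\le M+\chi N$, the bound is trivial for $B$ below any absolute constant. We may thus assume that $B$ is large. Let $r$ be the least even integer not smaller than $16000\ln^2B$. Then $B\ge r^4$, and a narrow group has width at most $\sqrt{\xi B}/r^2$.

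We cut each group into $r$ cells adapted to the semicircle law. For $i=1,\dots,B_m$, let $\gamma_i=-2\cos\vartheta_i$ be the $i/B_m$ quantile of this law on $[-2,2]$. The $j$-th cell consists of the indices with $\pi(j-1)/r<\vartheta_i\le\pi j/r$. Put $j'=\min(j,r+1-j)$. The semicircle measure is $(2/\pi)\sin^2\vartheta\,d\vartheta$, and $2\vartheta/\pi\le\sin\vartheta\le\vartheta$ on $[0,\pi/2]$. The size $b$ of the cell and the spread of its quantiles therefore obey
\begin{equation}
b\ge\frac{8B_mj'^2}{3r^3}-1\ge\frac{B_mj'^2}{r^3},\qquad
\max\gamma_i-\min\gamma_i\le\frac{20j'}{r^2}.
\label{cells}
\end{equation}
Let $w(t)$ be the spread of the eigenvalues $\lambda_i(t)$ in a cell. We call a group \emph{good} at time $t$ if all its cells satisfy
\begin{equation}
w(t)^2\le529\,\xi\,b/r .
\label{good}
\end{equation}
This condition depends only on the eigenvalue paths.

At any given $t\in[t_0,\xi]$, a narrow group is good with probability at least $1-1/B_m$. To see this, note that its block of $g(t)/\sqrt{tB_m}$ belongs to the Gaussian orthogonal ensemble. We use a weak form of the rigidity theorem \cite{EYY}: for large $B_m$, with probability at least $1-1/B_m$, each ordered eigenvalue of this matrix is within $B_m^{-1/2}$ of its quantile $\gamma_i$. Here $B_m^{-1/2}\le r^{-2}$. By Weyl's inequality, adding $h_0$ enlarges the spread in a cell by at most the width of the group. Thus
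\[
w(t)\le\sqrt{tB_m}\,\frac{20j'+2}{r^2}+\frac{\sqrt{\xi B}}{r^2}\le\frac{23j'\sqrt{\xi B_m}}{r^2},
\]
and Eq.~(\ref{good}) follows from Eq.~(\ref{cells}).

At time $t$ we keep the $r$ cells of each good group and split every other group into single indices. There are at most $M/B$ groups, so the resulting $\Omega(t)$ satisfies
\begin{equation}
\E\ln\Omega(t)\le\frac MB\big[r\ln(2B+1)+\ln2\big]+M_w\ln2 .
\label{omega}
\end{equation}
Dropping from Eq.~(\ref{gen}) the terms that connect different cells, and using Eq.~(\ref{good}), we get the operator inequality
\[
-2\mathcal L_t\ge\frac r{529\,\xi}\,\mathcal A .
\]
We combine it with Eqs.~(\ref{ode}) and (\ref{nash}). For $F_\pm=\ln\|R_\pm\|^2-\chi N$ the result is
\begin{equation}
\pm\frac{dF_\pm}{dt}\le-\zeta\,\big[F_\pm-18\ln\Omega(t)\big],\qquad \zeta=\frac r{529\,\xi\tau}.
\end{equation}

We integrate $F_+$ forward from $t_0$ to $t_1$, and $F_-$ backward from $\xi$ to $t_1$. Both start at a value not exceeding $\ln\D-\chi N\le M$. Since $\tau\le10\ln B$, we have $\zeta\xi/3\ge\ln B$. Gronwall's inequality gives
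\[
F_\pm(t_1)\le\frac MB+18\int\zeta e^{-\zeta|t-t_1|}\ln\Omega(t)\,dt,
\]
where the integral runs over $[t_0,t_1]$ or $[t_1,\xi]$, respectively. Finally, Eq.~(\ref{split}) yields
\[
\E\ln Y\le\E\ln\E'Y\le\chi N+\tfrac12\E\big[F_+(t_1)+F_-(t_1)\big]
\le\chi N+\frac MB+18\sup_t\E\ln\Omega(t).
\]
Together with Eq.~(\ref{omega}), this proves Eq.~(\ref{main}).

As a first example, let the levels form degenerate shells, each of degeneracy at least $B$. All groups can then be chosen with zero width. For fermions at fixed filling $0<N/M<1$, the two entropies agree on average with relative error $O(\ln^3B/B)$. This holds for every $v>0$ and any distances between the shells.

\subsection{Levels with unit mean spacing}

As in Ref.~\cite{MBI}, let the energies be random, independent of $W$, with $\E(\epsilon_{s+1}-\epsilon_s)=1$. We also assume $\mathrm{Var}(\epsilon_{s+j}-\epsilon_s)\le\eta j$ for a constant $\eta$. This includes equidistant and Poisson levels.

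\emph{If $\theta=\min(\xi,M)\ge2$, then the average over all initial states satisfies}
\begin{equation}
\E\big\langle|S_{th}-S_{diag}|\big\rangle\le\E\langle\delta_{k_0}\rangle\le\E\ln(2Y)
\le c_2\,M\,\frac{\ln^{11}\theta}{\theta}+\chi N,
\label{tbri}
\end{equation}
\emph{where $c_2$ depends only on $\eta$.}

To prove this, take $B=\lfloor c_0^2\theta/(16\ln^8\theta)\rfloor$. If $B<2$, then $\theta$ is bounded and the claim is trivial. Otherwise every group of width at most $4B$ is narrow. By Chebyshev's inequality, the width of the $m$-th group exceeds $2B_m$ with probability at most $\eta/B_m$. Hence $\E M_w\le\eta M/B$, and Eq.~(\ref{tbri}) follows from Eq.~(\ref{main}).

Consider fermions at a fixed filling $\rho=N/M\in(0,1)$. Then $\xi\simeq\rho^2v^2M$, and at fixed $v$ we obtain Eq.~(\ref{headline}). The error is $o(\ln\D)$ whenever $v\gg M^{-1/2}$. To interpret this condition, we compare the width $\Gamma$ of the strength function, $\Gamma^2=\sum_{k\ne k_0}H_{kk_0}^2$, with the root-mean-square width $\sigma_0$ of the spectrum of $H_0$. For equidistant levels,
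\[
\E\,\Gamma^2=\tfrac14v^2N(N-1)(M-N)(M-N+3),\qquad
\sigma_0^2=\tfrac1{12}N(M-N)(M+1).
\]
Thus $\E\,\Gamma^2/\sigma_0^2\simeq3\xi(1-\rho)/\rho$. Up to logarithms, the relative error in Eq.~(\ref{tbri}) is the larger of $\sigma_0^2/\E\,\Gamma^2$ and $1/M$.

By Eq.~(\ref{Y}), the equivalence to leading order also holds on average over any energy shell of $H_0$ that contains $\D e^{-o(M)}$ states. Since $Y$ is symmetric in $k$ and $\alpha$, the same estimate shows that a typical exact eigenstate has $\D^{1-o(1)}$ principal components.

For bosons $\ln\D\ge N\ln(M/N)$, so the term $13N$ is negligible in the dilute limit. For example, at fixed $v$ and $M^{3/4}\le N=o(M)$, both entropies are on average $\ln\D\,[1-O(1/\ln(M/N))]$.

\subsection{Individual initial states}

For a somewhat stronger interaction the average over $k_0$ can be removed. Put $\ell=1+\ln N$ and $\mathcal K=\sum_s(\epsilon_s-\bar\epsilon)^2/4\xi$, where $\bar\epsilon$ is the mean of the single-particle energies.

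\emph{For fermions with any given energies, and for every $k_0$,}
\begin{equation}
\E\,|S_{th}-S_{diag}|\le\E\,\delta_{k_0}\le\ln2+2\ell+2\sqrt{\ell\mathcal K}.
\label{every}
\end{equation}

We start from the invariant case $H_0=0$, in the spirit of Refs.~\cite{BC,He}. For a unit vector $\phi$ and a Haar rotation, $p=\langle\phi|\hat K|k_0\rangle^2$ equals $\|a(u_N)\cdots a(u_1)\phi\|^2$, where $u_1,\dots,u_N$ are columns of $K$. When $j$ particles are left, the state is supported on the orthogonal complement of the columns already used. This complement has dimension $m=M-N+j$, and the next column $u$ is uniform on its unit sphere. The next annihilation multiplies the squared norm by $u^T\varrho u$, with $0\le\varrho\le1$ and $\tr\varrho=j$.

For integer $q\ge1$, the $q$-th moment of this factor is convex in $\varrho$. It is therefore largest for a projector of rank $j$, where it equals
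\[
\prod_{i=0}^{q-1}\frac{j+2i}{m+2i}\le\Big(\frac jm\Big)^qe^{q(q-1)/j}.
\]
Multiplying over $j=1,\dots,N$ gives $\E p^q\le\D^{-q}e^{q(q-1)\ell}$. Let $\E_0$ be the average in the ensemble with $H_0=0$. Its rotation invariance and Jensen's inequality give
\[
\E_0(\D I_{k_0})^q\le\D^q\,\E_0\sum_\alpha|C_{k_0}^\alpha|^{2q+2}\le e^{q(q+1)\ell}.
\]

Up to a constant, adding $H_0$ shifts $W$ by $(h_0-\bar\epsilon)^{(2)}/(N-1)$. By Sec.~\ref{sec:flow}, the relative entropy of the shifted Gaussian law with respect to the centred one is $\mathcal K$. The variational inequality $\E F\le\mathcal K+\ln\E_0e^F$, with $F=q\ln(\D I_{k_0})$, yields
\[
\E\ln(\D I_{k_0})\le(q+1)\ell+\mathcal K/q .
\]
The choice $q=\max(1,\lceil\sqrt{\mathcal K/\ell}\,\rceil)$ and Eq.~(\ref{deficit}) prove Eq.~(\ref{every}).

For equidistant levels at fixed filling the bound is $O(\ln M+M\sqrt{\ln M}/v)$. Thus, for $v\gg\sqrt{\ln M}$, the two entropies agree to leading order for each initial state, including the ground state of $H_0$. The bound also limits the validity of the correction term in Eq.~(\ref{mbi}). As $v\to\infty$ that term diverges, while the right side of Eq.~(\ref{every}) tends to $2\ln N+2+\ln2$.

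\section{Summary}

We have proved the equivalence of the diagonal and thermodynamic entropies in the TBRI model at strong coupling, starting from the Hamiltonian alone. For fermions at fixed filling and fixed $v$, both entropies of a typical initial state lie within a power of $\ln M$ of $\ln\D$. They agree to leading order for all $v\gg M^{-1/2}$, and for every $v>0$ when the levels form large degenerate shells. For bosons they agree to leading order in the dilute limit. The spreading of the eigenstates, which was an input of the phenomenological argument, follows here from the same estimate.

The constants in Eq.~(\ref{main}) are very large, so that bound is an asymptotic one, and it does not determine the sub-leading difference of the entropies. The cases simulated in Ref.~\cite{MBI}, bosons at a density of order one and the truncated Lieb--Liniger model, remain open. So does the exact leading order for non-degenerate levels at bounded $\Gamma/\sigma_0$. Our proof draws its mixing only from the one-body part of the interaction, and these cases seem to require control of the two-body collisions as well.

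\end{document}
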